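\documentclass[11pt,reqno,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SV}{\mathrm{SV}}

\title{Group homology and simplicial volume of mapping tori via two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kastenholz and Reinhold proved that every rational homology class of odd degree at least $7$ of a finitely presented group is, up to a multiple, represented by a mapping torus. We give a short proof that needs neither twisted doubles nor the $s$-cobordism theorem and that also covers degree $5$. Following a construction of Sakuma for $3$-manifolds, we take the monodromy to be a product of two reflections. As an application, we recover their description of the simplicial volumes of odd-dimensional mapping tori and extend it to dimension $5$.
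\end{abstract}
\maketitle

\section{Introduction}

The $\ell_1$-seminorm $\norm{\alpha}$ of a real singular homology class $\alpha$ is the infimum of $\sum_j|\lambda_j|$ over all cycles $\sum_j\lambda_j\sigma_j$ in that class. Its value on the fundamental class of a manifold $M$ is Gromov's simplicial volume $\norm{M}$ \cite{Gro}. In this note manifolds are smooth, and closed manifolds are connected and oriented unless we say otherwise.

Hyperbolic surface bundles show that a manifold with positive simplicial volume can fiber over the circle. Since simplicial volume is determined by the image of the fundamental class in group homology, the search for examples of higher dimension leads to the following problem.

\begin{question}\label{que}
Which homology classes of a group can be represented by mapping tori?
\end{question}

In odd degrees at least $7$ and with rational coefficients, Kastenholz and Reinhold answered this in \cite[Theorem~A]{KR}. Our aim is to give an elementary proof of their theorem. The statement below is theirs, with $7$ lowered to $5$.

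\begin{bigthm}[Group homology classes from mapping tori]\label{thm:A}
Suppose that $\Gamma$ is finitely presented, $2n+1\geq5$, and $0\neq\alpha\in H_{2n+1}(\Gamma;\Q)$. Then one can find
\begin{enumerate}[(i)]
\item a closed $2n$-manifold $S$ with a point $\ast$ such that $\pi_1(S,\ast)\cong\Gamma$,
\item an orientation-preserving diffeomorphism $\Phi$ of $S$ that fixes $\ast$ and induces the identity on $\pi_1(S,\ast)$, and
\item a map $f\colon T_\Phi\to B\Gamma$ from its mapping torus that induces the projection $\Gamma\times\Z\to\Gamma$ on fundamental groups,
\end{enumerate}
such that $f_*[T_\Phi]=\lambda\alpha$ for an integer $\lambda\neq0$.
\end{bigthm}

As in \cite{KR}, we represent a multiple of $\alpha$ by a manifold $M$ and cut it along a hypersurface $S$ into two handlebodies. The proof in \cite{KR} then invokes Lawson's twisted double theorem \cite{Law} to make the two halves diffeomorphic. This is where its difficulty lies: one has to stabilize the splitting, find a complex in $S$ that is simple homotopy equivalent to both halves at once, and apply the relative $s$-cobordism theorem. A bordism then leads from the twisted double to a mapping torus. Appealing to the existence of open books \cite{Law,Qui} instead would rest on the same kind of machinery.

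We never compare the two halves. By general position, each half separately is a product with an interval, so it has a reflection. Pushing $S$ through the first half to its mirror image, and then through the second half, sweeps out $M$ twice. This is the whole construction, and it proves the following.

\begin{bigthm}[Mapping tori dominate odd-dimensional manifolds]\label{thm:B}
Let $M$ be a closed manifold of dimension $2n+1\geq3$. There are a closed hypersurface $S\subset M$, an orientation-preserving diffeomorphism $\Phi$ of $S$ fixing a point $\ast$, and a map $F\colon T_\Phi\to M$ of degree $2$. If $n\geq2$, then moreover the inclusion induces an isomorphism $\pi_1(S,\ast)\cong\pi_1(M,\ast)$, the map $\Phi$ acts trivially on this group, and $F$ induces the projection $\pi_1(M,\ast)\times\Z\to\pi_1(M,\ast)$.
\end{bigthm}

The idea of composing two reflections is due to Sakuma \cite[Addendum~1]{Sak}. He used a Heegaard splitting to show that every closed $3$-manifold has a double branched cover that fibers over the circle; see Koda--Sakuma \cite[Theorem~9.1]{KS} for a detailed account, which also relates it to homotopies of the Heegaard surface. The product structure on the halves is classical as well. It is a version of Wall's desuspension of thickenings \cite{Wal}, and Cieliebak \cite{Cie} proved a symplectic analogue. We prove it directly in Lemma~\ref{lem:product}. Our contribution is the observation that these two ideas together yield Theorem~\ref{thm:A}.

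\subsection*{Application to simplicial volume}
In Section~\ref{sec:sv} we deduce the following result, which is \cite[Corollary~B]{KR} when $2n+1\geq7$.

\begin{bigcor}[Simplicial volumes attained by mapping tori]\label{cor:C}
For every closed manifold $M$ of dimension $2n+1\geq5$, there is a mapping torus $T$ of a closed $2n$-manifold with $\norm{T}=\norm{M}$. In each of these dimensions, the simplicial volumes of mapping tori are dense in $\R_{\geq0}$.
\end{bigcor}

The results of \cite{KR} on bundles over simply connected bases are a separate matter, and we do not discuss them.

\section{Reflections, mapping tori, and group homology}

This section contains the complete proofs of Theorems~\ref{thm:B} and~\ref{thm:A}. We use the following standard facts.
\begin{itemize}
\item A closed manifold has a handle decomposition ordered by index. Up to diffeomorphism, the result of attaching a handle depends only on the isotopy class of the framed attaching sphere \cite[Chapters~VI and~VII]{Kos}.
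\item A map from $S^p$ to a manifold $N$ without boundary is homotopic to an embedding if $\dim N\geq2p+1$, and homotopic embeddings are isotopic if $\dim N\geq2p+2$. This is Whitney's general position theorem \cite{Whi}; it does not involve the Whitney trick.
\item Every rational homology class of a CW complex has a non-zero integer multiple of the form $g_*[N]$, where $N$ is a closed, possibly disconnected manifold \cite{Tho}.
\end{itemize}

\begin{dfn}
An \emph{$n$-handlebody} is a compact, possibly disconnected manifold built from the empty set by attaching handles of index at most $n$.
\end{dfn}

We write $I=[-1,1]$ and always round the corners of $V\times I$.

\begin{lem}[Splitting off an interval]\label{lem:product}
For $n\geq1$, every $n$-handlebody of dimension $2n+1$ is diffeomorphic to $V\times I$ for some $n$-handlebody $V$ of dimension $2n$.
\end{lem}

\begin{proof}
We induct on the number of handles, starting from the empty manifold. A $0$-handle is $D^{2n}\times I$. So consider a $k$-handle with $1\leq k\leq n$ attached to $V\times I$, where $V$ is an $n$-handlebody of dimension $2n$. The hypersurface $B=\partial V\times\{0\}$ divides $\partial(V\times I)$ into two copies of $V$. Let $\partial_t$ be the normal field along $B$ in the direction of $I$.

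We first move the attaching sphere into $B$. Turning the handles of both copies of $V$ upside down, we see that $\partial(V\times I)$ arises from a neighborhood $B\times[-\varepsilon,\varepsilon]$ by attaching handles of index at least $n$. Since $k-1<n$, the attaching sphere $S^{k-1}\to\partial(V\times I)$ is homotopic to a map into $B$. We have
\[
 2(k-1)+1\leq 2n-1=\dim B,\qquad 2(k-1)+2\leq 2n=\dim\partial(V\times I).
\]
Hence this map can be taken to be an embedding into $B$, and this embedding is isotopic to the attaching sphere. We carry the framing along the isotopy.

Next we adjust the framing. It now consists of isomorphisms
\[
 A_x\colon\R^q\to\nu_x\oplus\R\partial_t,\qquad x\in S^{k-1},
\]
where $q=2n+1-k$ and $\nu$ is the normal bundle of the sphere in $B$. The map $x\mapsto A_x^{-1}\partial_t$ from $S^{k-1}$ to $\R^q\setminus\{0\}\simeq S^{2n-k}$ is homotopic to the constant map $e_q$, because $k-1<2n-k$. Lifting such a homotopy along the fibration $\mathrm{GL}_q(\R)\to\R^q\setminus\{0\}$, $g\mapsto ge_q$, deforms the framing into one whose last vector is $\partial_t$. A linear homotopy then removes the $\partial_t$-components of the other $q-1$ vectors, so that they frame $\nu$.

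Attach a $2n$-dimensional $k$-handle $h$ to $V$ along the resulting framed sphere in $B=\partial V$. Then $(V\cup h)\times I$ arises from $V\times I$ by attaching the $k$-handle $h\times I$ along the same sphere, with the framing of $\nu$ extended by $\partial_t$. This framed sphere is isotopic to the given one, which completes the induction.
\end{proof}

To write down formulas, we use the following model for the rounded product. Choose a smooth function $\rho\colon V\to[0,1]$ with $\rho^{-1}(0)=\partial V$ and $d\rho\neq0$ along $\partial V$, and identify $V\times I$ with
\[
 W=\{(v,t)\in V\times\R\mid t^2\leq\rho(v)\},\qquad \partial W=\{(v,t)\mid t^2=\rho(v)\}.
\]
Define the \emph{reflection} $r\colon\partial W\to\partial W$ and a homotopy $H\colon\partial W\times[0,1]\to W$ by
\begin{equation}\label{eq:sweep}
 r(v,t)=(v,-t),\qquad H\big((v,t),s\big)=\big(v,(1-2s)t\big).
\end{equation}
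Then $H(x,0)=x$ and $H(x,1)=r(x)$, and $H$ is stationary on $\partial V\times\{0\}$. If $W$ is oriented, then $(v,t)\mapsto(v,-t)$ reverses its orientation, so $r$ reverses the orientation of $\partial W$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose an ordered handle decomposition of $M$. Let $W_1$ be the union of the handles of index at most $n$, and let $W_2$ be the union of the others. Both are $n$-handlebodies, the second when read upside down. Let $j\colon S\to M$ be the inclusion of their common boundary. As $M$ arises from $S\times I$ by attaching handles of index at least $n+1$ on both sides, $j$ is $n$-connected. So $S$ is connected, and $j$ induces an isomorphism on fundamental groups if $n\geq2$.

By Lemma~\ref{lem:product} we may identify $W_i$ with $V_i\times I$. The subsets $\partial V_i\times\{0\}$ of $S$ are non-empty, since $V_i$ has no handles of index $2n$. We can arrange that they have a common point $\ast$: as $S$ is connected, an isotopy of $S$ moves any point to any other, and we change the second identification by the extension of such an isotopy over a collar in $W_2$.

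Let $r_i$ and $H_i$ be the maps \eqref{eq:sweep} for $W_i$, and put
\[
 \Phi=r_2\circ r_1,\qquad T_\Phi=S\times[0,2]\,\big/\,(x,2)\sim(\Phi(x),0).
\]
The diffeomorphism $\Phi$ preserves the orientation and fixes $\ast$. The formula
\[
 F(x,s)=\begin{cases}H_1(x,s)&0\leq s\leq1,\\ H_2(r_1(x),s-1)&1\leq s\leq2\end{cases}
\]
defines a homotopy from $j$ to $j\circ\Phi$ that is stationary at $\ast$, and hence a map $F\colon T_\Phi\to M$.

To compute the degree, take a point $(v,0)\in W_1$ with $v$ in the interior of $V_1$. It is missed by $H_2$, which takes values in $W_2$. By \eqref{eq:sweep}, its only preimages are therefore $(y,\frac12)$ and $(r_1(y),\frac12)$, where $y=(v,\sqrt{\rho(v)})$, and $F$ is a local diffeomorphism at both. The involution $(x,s)\mapsto(r_1(x),1-s)$ of $S\times[0,1]$ exchanges these two points and leaves $H_1$ unchanged. It preserves the orientation, since it reverses that of each factor. So the two local degrees agree, and $F$ has degree $2$ for the appropriate orientation of $S$.

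Finally, let $n\geq2$. The pointed homotopy $F$ shows that $j_*\Phi_*=j_*$ on $\pi_1(S,\ast)$, so $\Phi_*$ is the identity. Hence $\pi_1(T_\Phi)=\pi_1(S,\ast)\times\Z$, where $\Z$ is generated by the loop $\{\ast\}\times[0,2]$. The map $F$ is constant on this loop and equals $j$ on $S\times\{0\}$, so it induces the projection.
\end{proof}

To pass from manifolds to groups we use the same standard surgery as \cite{KR}, which we spell out for completeness.

\begin{lem}[Prescribing the fundamental group]\label{lem:surgery}
Let $X$ be a connected CW complex with finitely presented fundamental group. Every map $N\to X$ from a closed, possibly disconnected manifold of dimension $m\geq4$ is oriented bordant to a map from a connected manifold that induces an isomorphism on fundamental groups.
\end{lem}

\begin{proof}
Form the connected sum of the components of $N$ with finitely many copies of $S^1\times S^{m-1}$, mapped through $S^1$ to generators of $\pi_1(X)$. This makes $N$ connected and $\pi_1(N)\to\pi_1(X)$ surjective. As $\pi_1(X)$ is finitely presented, the kernel is normally generated by finitely many elements. Represent them by disjoint embedded circles, whose normal bundles are trivial by orientability, and attach $2$-handles to $N\times[0,1]$ along them. The map to $X$ extends over the resulting bordism $Y$ and induces an isomorphism $\pi_1(Y)\cong\pi_1(X)$. Seen from its new end, $Y$ only has handles of index $m-1\geq3$. So this end is connected and has the same fundamental group as $Y$.
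\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Thom's theorem and Lemma~\ref{lem:surgery}, there are a closed $(2n+1)$-manifold $M$ and a map $g\colon M\to B\Gamma$ that induces an isomorphism on fundamental groups and satisfies $g_*[M]=\mu\alpha$ for an integer $\mu\neq0$. Take $S$, $\Phi$ and $F$ from Theorem~\ref{thm:B}, identify $\pi_1(S,\ast)$ with $\Gamma$ by means of $g|_S$, and set $f=g\circ F$. Then (i)--(iii) hold, and $f_*[T_\Phi]=2\mu\alpha$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:A} is false in degree $3$, since $H_3(\Z^3;\Q)\neq0$ and $\Z^3$ is not a surface group. So the bound $2n+1\geq5$ is optimal.
\end{rem}

\begin{rem}
As in \cite{KR}, the fiber $S$ is nullbordant over $B\Gamma$, because it bounds $W_1$. On the other hand, the mapping torus of \cite{KR} represents $g_*[M]$, whereas ours represents $2g_*[M]$. This makes no difference for Theorem~\ref{thm:A}, and we show next how to compensate for it in Corollary~\ref{cor:C}.
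\end{rem}

\section{Simplicial volume}\label{sec:sv}

Let $\SV(m)$ denote the set of simplicial volumes of closed $m$-manifolds. We deduce Corollary~\ref{cor:C} by showing that $\SV(m)$ is closed under division by $2$ for odd $m\geq5$. Two further classical results enter here.
\begin{itemize}
\item A map of connected countable CW complexes that is surjective on fundamental groups with amenable kernel preserves the $\ell_1$-seminorm of every real homology class. This is Gromov's mapping theorem \cite[\S3.1]{Gro}, \cite{Iva}.
\item Every integral homology class of a finite CW complex has an \emph{odd} multiple of the form $g_*[N]$, where $N$ is a closed, possibly disconnected manifold \cite[\S15]{CF}.
\end{itemize}
The strategy of first constructing a homology class of the desired seminorm and then realizing it by a manifold is that of Heuer and L\"oh \cite{HL}.

\begin{prop}[Halving the simplicial volume]\label{prop:half}
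For every closed manifold $M$ of odd dimension $m\geq5$, there is a closed $m$-manifold $M'$ with $\norm{M'}=\frac12\norm{M}$.
\end{prop}

\begin{proof}
Let $\Delta\colon M\to M\times M$ be the diagonal and let $\tau$ exchange the two factors of $M\times M$. Modulo torsion, the K\"unneth theorem identifies $H_m(M\times M;\Z)$ with $\bigoplus_{p+q=m}H_p(M;\Z)\otimes H_q(M;\Z)$, and $\tau_*$ exchanges the summands $(p,q)$ and $(q,p)$. Let $\gamma$ be an integral class representing the sum of the components of $\Delta_*[M]$ with $p>q$. The class $\Delta_*[M]$ is $\tau$-invariant, and there is no summand with $p=q$ because $m$ is odd. Passing to real coefficients from now on, we get
\[
 \Delta_*[M]=\gamma+\tau_*\gamma.
\]

Let $i\colon M\times M\to T_\tau$ be the inclusion of the fiber into the mapping torus of $\tau$, and put $\beta=i_*\gamma$. Since $i\circ\tau$ is homotopic to $i$, we have
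\begin{equation}\label{eq:twice}
 2\beta=(i\circ\Delta)_*[M],
\end{equation}
and so $2\norm{\beta}\leq\norm{M}$. For the converse, consider the double covering $M\times M\times S^1\to T_\tau$. The transfer replaces each simplex by the sum of its two lifts, so it at most doubles the seminorm. It sends $\beta$ to $(\gamma+\tau_*\gamma)\times[\mathrm{pt}]=\Delta_*[M]\times[\mathrm{pt}]$, which projects to $[M]$ in the first factor. Hence $\norm{\beta}=\frac12\norm{M}$.

The classes $g_*[N]\in H_m(T_\tau;\R)$, with $N$ closed and possibly disconnected, form a subgroup. It contains $2\beta$ by \eqref{eq:twice}, and it contains an odd multiple of $\beta$ because $\beta$ comes from an integral class. Thus it contains $\beta$. By Lemma~\ref{lem:surgery}, we can write $\beta=g_*[M']$ with $M'$ connected and $g$ inducing an isomorphism on fundamental groups. The mapping theorem gives $\norm{M'}=\norm{\beta}$.
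\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Apply Theorem~\ref{thm:B} to the manifold $M'$ of Proposition~\ref{prop:half}. The map $F\colon T_\Phi\to M'$ has degree $2$ and is surjective on fundamental groups with kernel $\Z$. By the mapping theorem, $\norm{T_\Phi}=2\norm{M'}=\norm{M}$.

It remains to see that $\SV(2n+1)$ is dense in $\R_{\geq0}$. This is a theorem of Heuer and L\"oh \cite{HL}, but it also follows from what we have shown. By \cite{Gro}, simplicial volume is additive under connected sums in dimensions at least $3$, and it is positive for products of closed hyperbolic manifolds of dimensions $2$ and $3$. So $\SV(2n+1)$ is closed under addition and contains a number $a>0$. By Proposition~\ref{prop:half}, it then contains $ka/2^l$ for all integers $k,l\geq1$.
\end{proof}

\end{document}
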